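\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\newtheorem{prop}{}[section]
\numberwithin{equation}{section}
\newcommand{\Cl}{{\mathcal C}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\fine}{\hfill$\diamond$\par\medskip\noindent}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsl{#1}}
\begin{document}

\begin{center}
{\huge On the constants for multiplication\\[2mm] in Clifford algebras.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
In the Clifford algebra with $n$ generators, let $K_{nq}$ be the best constant such that
$\|hg\|_2\leqs K_{nq}\|h\|_2\|g\|_2$ for all $g$ and all self-adjoint $h$, homogeneous of even degree $q$.
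Its square is at most the Lov\'asz number $\vartheta_{nq}$ of the anticommutation graph of the monomials
of degree $q$. Hastings and O'Donnell conjectured that $\vartheta_{nq}=\binom{n/2}{q/2}$ for every even $q$
and all sufficiently large even $n$. We prove this conjecture, with the explicit threshold
$n\geqs 2q+(q+1)^3/6$; in this range $K_{nq}$ is thus known exactly. For all $n\geqs 10q$ we show that
$\vartheta_{nq}$ exceeds the conjectured value by a factor at most $(1+10q/n)\sqrt{1+q^2/n}$.
Finally, $K_{nq}^2$ is determined within a factor $2\sqrt q$ for all even $n$ and $q$.
\end{abstract}

\noindent\textbf{Keywords:} Clifford algebras, Majorana Hamiltonians, commutation index, Lov\'asz number, Hahn polynomials.

\smallskip\noindent\textbf{AMS 2020 Subject classifications:} 15A66, 47A30, 05E30, 33C45.

\section{Introduction.}

A fermionic Hamiltonian of even degree $q$ is a real combination $h=\sum_{|S|=q}h_S\gamma_S$ of
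monomials in $n$ Majorana operators. We ask how large its operator norm can be, given its coefficients.
Equivalently, we look for the best constant in the multiplication inequality
$$ \|hg\|_2\leqs K_{nq}\,\|h\|_2\,\|g\|_2~. $$
The ratio $K_{nq}^2/\binom nq$ is called the commutation index of the monomials of degree $q$. It governs
the concentration of observables in the Sachdev--Ye--Kitaev model \cite{ACKK}.

The Clifford product is a convolution on $\mathbf Z_2^n$, twisted by signs. Our approach resembles the
method used by Morosi and Pizzocchero \cite{MP} for the product in Sobolev spaces. They apply the
Cauchy--Schwarz inequality with a weight to the convolution, reduce the bound to the study of a
hypergeometric function of one variable, and compare the outcome with trial functions. A scalar weight
cannot detect the signs of a twisted convolution, so here the weight is a matrix. Its eigenvalues are a
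combination of hypergeometric (Hahn) polynomials, and the task is to make them nonnegative.
The best bound of this kind is the Lov\'asz number $\vartheta_{nq}\geqs K_{nq}^2$, defined in Eq.~\eqref{deftheta}.

For even $n$, our conclusions can be summarized as follows.

\smallskip\noindent
i) If $n\geqs 2q+(q+1)^3/6$, then
$$ K_{nq}^2=\vartheta_{nq}=\binom{n/2}{q/2}~. $$
This proves a conjecture of Hastings and O'Donnell \cite{HO}.

\smallskip\noindent
ii) If $n\geqs 10q$, then
$$ \binom{n/2}{q/2}\leqs K_{nq}^2\leqs\vartheta_{nq}\leqs\Big(1+\frac{10q}{n}\Big)\sqrt{1+\frac{q^2}{n}}\;\binom{n/2}{q/2}~. $$
So the formula in i) is asymptotically exact for $q=o(\sqrt n)$, and correct up to a constant factor for $q=O(\sqrt n)$.

\smallskip\noindent
iii) For any even $q\geqs2$ one has $K_{nq}^2\leqs 2\sqrt q\,\binom{n/2}{q/2}$.

\para{Connections with previous works.}
The inequality $K_{nq}^2\leqs\vartheta_{nq}$ and the lower bound from commuting monomials are due to Hastings
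and O'Donnell \cite[Sect.~4]{HO}. They obtained $\vartheta_{nq}=\binom{n/2}{q/2}$ for large even $n$ in the first few
degrees, and conjectured it for all even $q$. Linz \cite{Li} found the leading order of the Lov\'asz number of
any generalized Johnson graph, which gives
$$ \vartheta_{nq}\leqs\binom{n/2}{q/2}+c(q)\,n^{q/2-1} $$
for fixed $q$. Anschuetz, Chen, Kiani and King \cite[App.~B]{ACKK} refined this estimate and applied it to the
commutation index. To our knowledge these are the best earlier results for general $q$. Item i) removes the error
term, while ii) controls it uniformly for $q$ up to a fixed fraction of $n$.

Like \cite{Li,ACKK}, we work with the linear program of Delsarte \cite{De} and Schrijver \cite{Sc} in the
Johnson scheme; our contribution is the construction of two feasible points for its dual. The commutator $J$ of
Sect.~\ref{back} is a standard object in the theory of Hahn polynomials \cite{GLZ}. The proof of iii) uses a
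rotation between two copies of the system, familiar from fermionic linear optics \cite{Br}; this short argument
may be known to specialists. Related Hilbert--Schmidt estimates, at fixed particle number, are due to
Christiansen \cite{Ch}.

\para{Organization of the paper.}
Section~\ref{desc} contains the precise statements. Section~\ref{back} collects the facts we need on the Johnson
scheme. The upper bounds are proved in Section~\ref{upper}, and the lower bounds in Section~\ref{lower}.

\para{Basic notations.}
The complex Clifford algebra $\Cl_n$ has self-adjoint generators $\gamma_1,\dots,\gamma_n$ with
$\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. For $S=\{a_1<\dots<a_r\}$ we put
$$ \gamma_S:=i^{r(r-1)/2}\,\gamma_{a_1}\cdots\gamma_{a_r}~. $$
These monomials are self-adjoint, have square $1$ and form a basis. The trace $\tau(g)$ is the coefficient of
$1$ in $g$, and $\|g\|_2^2:=\tau(g^*g)$. The basis is orthonormal for this norm, and $\Cl_n$ acts on the
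resulting Hilbert space by left multiplication; $\|~\|$ is the corresponding operator norm.

Throughout the paper $q$ is even, $2\leqs q\leqs n$, and
\begin{equation}
k:=q/2~,\qquad M:=n-q~,\qquad D:=n-2q~.
\end{equation}
The distance between two $q$-subsets $S,T$ of $\{1,\dots,n\}$ is $|S\setminus T|$. The monomials $\gamma_S,\gamma_T$
commute if this distance is even, and anticommute if it is odd. We write $(x)_j:=x(x+1)\cdots(x+j-1)$.
For odd $n$, $\binom{n/2}{k}$ is the generalized binomial coefficient.

\section{Description of the main results.}\label{desc}

\begin{prop}\textbf{Definition.}
$K_{nq}$ is the least $K\geqs0$ such that $\|hg\|_2\leqs K\|h\|_2\|g\|_2$ for all $g\in\Cl_n$ and all
$h=\sum_{|S|=q}h_S\gamma_S$ with real coefficients. Moreover,
\begin{equation}\label{deftheta}
\vartheta_{nq}:=\max_X\sum_{S,T}X_{ST}~,
\end{equation}
where $X$ runs over the real positive semidefinite matrices indexed by the $q$-subsets, such that
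$\tr X=1$ and $X_{ST}=0$ whenever $|S\setminus T|$ is odd.
\end{prop}
Eq.~\eqref{deftheta} is the Lov\'asz number \cite{Lo} of the anticommutation graph. Since $h$ is self-adjoint,
$\|h\|$ is the maximum of $|\langle\psi,h\psi\rangle|$ over unit vectors $\psi$. Maximizing over the coefficients
of $h$ we obtain
\begin{equation}\label{dual}
K_{nq}^2=\max_{\|\psi\|_2=1}\ \sum_{|S|=q}\langle\psi,\gamma_S\psi\rangle^2~.
\end{equation}

\para{Upper bounds.} The next two propositions are proved in Sect.~\ref{upper}.

\begin{prop}\label{pup}\textbf{Proposition.}
i) One has $K_{nq}^2\leqs\vartheta_{nq}$.

\noindent ii) If $n\geqs 2q+(q+1)^3/6$, then
\begin{equation}\label{exact}
\vartheta_{nq}\leqs\binom{n/2}{k}~.
\end{equation}
iii) If $n\geqs10q$, then
\begin{equation}\label{near}
\vartheta_{nq}\leqs\Big(1+\frac{10q}{n}\Big)\sqrt{1+\frac{q^2}{n}}\;\binom{n/2}{k}~.
\end{equation}
\end{prop}

\begin{prop}\label{pall}\textbf{Proposition.}
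i) Let $y>0$ and $h=\sum_{|S|\,\rm even}h_S\gamma_S$, with real coefficients. Then
\begin{equation}\label{weighted}
\|h\|^2\leqs(1+y)^{n/2}\sum_S y^{-|S|/2}h_S^2~.
\end{equation}
For even $n$, the constant $(1+y)^{n/2}$ is sharp.

\noindent ii) For even $n$, one has $K_{nq}^2\leqs2\sqrt q\,\binom{n/2}{k}$.
\end{prop}

\para{Lower bounds.} These come from explicit trial elements; see Sect.~\ref{lower}.

\begin{prop}\label{plow}\textbf{Proposition.}
i) If $\mathcal E$ is a family of $q$-subsets of $\{1,\dots,n\}$ with pairwise even intersections, then
$K_{nq}^2\geqs|\mathcal E|$. In particular, $K_{nq}^2\geqs\binom{\lfloor n/2\rfloor}{k}$.

\noindent ii) If $n>2q$, then $\vartheta_{nq}\geqs\binom{n/2}{k}$.
\end{prop}

\para{Comparison of the bounds.} Propositions \ref{pup} and \ref{plow} give at once the following statement.

\begin{prop}\label{cor}\textbf{Corollary.}
Let $n\geqs2q+(q+1)^3/6$. Then $\vartheta_{nq}=\binom{n/2}{q/2}$. If $n$ is also even, then
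$K_{nq}^2=\binom{n/2}{q/2}$, and the commutation index is
$$ \frac{K_{nq}^2}{\binom nq}=\frac{1\cdot3\cdots(q-1)}{(n-1)(n-3)\cdots(n-q+1)}~. $$
\end{prop}
By Prop.~\ref{plow}, each of our upper bounds also applies to uniform families of sets with even intersections.
For these families the bound $\binom{\lfloor n/2\rfloor}{k}$ is known when $n$ is large compared with $q$ \cite{FT}.
Corollary~\ref{cor} gives it for even $n$ above a cubic threshold.

\para{Table 1. The least $n$ covered by Corollary \ref{cor}.}
$$ \begin{array}{c||c|c|c|c|c|c|c}
q&4&6&8&10&20&50&100\\ \hline
n&29&70&138&242&1584&22209&171917
\end{array} $$

\para{Remark.} Some threshold is necessary. The extended Hamming code has $14>\binom42$ words of weight $4$ and length $8$.
The extended Golay code has $759>\binom{12}{4}$ words of weight $8$ and length $24$. In both cases the supports have
even intersections. We do not claim that our threshold is optimal. We also leave open the exact value of $K_{nq}$
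below it, and for odd $n$.

\section{Some background.}\label{back}

In this section $n>2q$, so that $D\geqs1$.

\para{The Johnson scheme.}
We recall some facts from \cite[Sect.~4.2]{De}. For $0\leqs t\leqs q$, let $A_t$ be the $0$--$1$ matrix of the relation
$|S\setminus T|=t$ on the $q$-subsets. These matrices have $q+1$ common eigenspaces. We label them by
$v\in\{0,\dots,q\}$, where $s=q-v$ is the customary label, and denote their dimensions by $\mu_v$. The eigenspace $v=q$
consists of the constant vectors, so $\mu_q=1$. The eigenvalue of $A_t$ on the eigenspace $v$ is
\begin{equation}\label{eber}
E_t(v)=\sum_l(-1)^{t-l}\binom{q-v}{t-l}\binom vl\binom{D+v}{l}~.
\end{equation}
In particular $E_0=1$, $E_1(v)=v^2+(D+1)v-q$, and
\begin{equation}\label{special}
E_t(0)=(-1)^t\binom qt~,\quad E_t(q)=\binom qt\binom Mt~,\quad E_q(v)=(-1)^v\binom{D+v}{v}~.
\end{equation}
The orthogonality relations read
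\begin{equation}\label{orth}
\sum_v\mu_vE_t(v)E_{t'}(v)=\binom nq E_t(q)\,\delta_{tt'}~.
\end{equation}
Hence any real function $f$ on $\{0,\dots,q\}$ has a unique expansion $f=\sum_t\hat f_tE_t$. The intersection numbers
of the scheme give, with $E_{-1}=E_{q+1}:=0$,
\begin{equation}\label{rect}
E_1E_t=(t+1)^2E_{t+1}+t(n-2t)E_t+(q-t+1)(M-t+1)E_{t-1}~.
\end{equation}

\para{Hahn polynomials.}
The ratio $E_t(v)/E_t(q)$ is the Hahn polynomial
$$ {}_3F_2(-s,\,s-n-1,\,-t;\,-M,\,-q;\,1)~,\qquad s=q-v~. $$
To write its recurrence relation \cite[Sect.~9.5]{KLS}, we put
\begin{gather}
a_v:=v(D+v)(M+v+1)~,\qquad d_v:=(q-v)(v+1)(D+v+1)~,\label{adw}\\
w_v:=D+2v+1~,\qquad B_v:=\frac{a_v}{w_v(w_v-1)}~,\qquad C_v:=\frac{d_v}{w_v(w_v+1)}~,\nonumber\\
(\TT f)(v):=B_v\big(f(v)-f(v-1)\big)+C_v\big(f(v)-f(v+1)\big)~.\label{defT}
\end{gather}
Since $a_0=d_q=0$, no value of $f$ outside $\{0,\dots,q\}$ is involved. The recurrence states that
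\begin{equation}\label{recv}
\TT E_t=t\,E_t\qquad(0\leqs t\leqs q)~.
\end{equation}

\para{The Chu--Vandermonde identity.} For $c>0$ and real $x$,
\begin{equation}\label{chu}
\sum_{j=0}^k\frac{(-k)_j(-x)_j}{(c)_j\,j!}=\frac{(c+x)_k}{(c)_k}~.
\end{equation}

\para{An operator reversing two parities.}
Define $Jf:=\TT(E_1f)-E_1\,\TT f$. Eq.s \eqref{rect} and \eqref{recv} give
\begin{equation}\label{Jt}
JE_t=(t+1)^2E_{t+1}-(q-t+1)(M-t+1)E_{t-1}~.
\end{equation}
Since $E_1(v\pm1)-E_1(v)=1\pm w_v$, Eq.~\eqref{defT} gives
\begin{equation}\label{Jv}
w_v\,(Jf)(v)=a_vf(v-1)-d_vf(v+1)~.
\end{equation}
Thus $J$ reverses the parity of $t$ and also the parity of $v$. We exploit this through the positive numbers
\begin{equation}\label{defb}
b_0:=1~,\qquad b_1:=\frac1q~,\qquad b_{t+1}:=\frac{t^2\,b_{t-1}}{(q-t)(M-t)}\quad(1\leqs t\leqs q-1)
\end{equation}
and the two functions
\begin{equation}
G:=\sum_{t\ \rm even}b_tE_t~,\qquad F:=\sum_{t\ \rm odd}b_tE_t~.
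\end{equation}
From \eqref{special} we get
\begin{equation}\label{ratio}
\frac{b_{t+1}E_{t+1}(q)}{b_{t-1}E_{t-1}(q)}=\frac{(q-t+1)(M-t+1)}{(t+1)^2}~.
\end{equation}

\begin{prop}\label{lemFG}\textbf{Lemma.}
i) $G(v)=0$ for odd $v$, $G(v)>0$ for even $v$, and $G(q)=\binom{n/2}{k}$.

\noindent ii) Put $\sigma_v:=q^2b_{q-1}\binom{D+v}{v}$. Then
\begin{equation}\label{R}
d_vF(v+1)=a_vF(v-1)+w_v\big(M-(-1)^v\sigma_v\big)\qquad(0\leqs v\leqs q)~,
\end{equation}
and $F(v)\geqs0$ for odd $v$.
\end{prop}
\textbf{Proof.} i) By \eqref{ratio}, $b_{2j}E_{2j}(q)=(-k)_j(-M/2)_j/j!^2$. So \eqref{chu} with $c=1$ gives the value of $G(q)$.
By \eqref{Jt} and \eqref{defb} we have $JG=0$, that is, $d_vG(v+1)=a_vG(v-1)$. As $a_0=0$, all values of $G$ at odd points
vanish. The values at even points have the sign of $G(q)$.

\noindent ii) In the same way $JF=-M+q^2b_{q-1}E_q$, which is \eqref{R}. Let $v$ be odd, and note that $\sigma$ is increasing.
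If $\sigma_{v-1}\leqs M$, we apply \eqref{R} at the points $0,2,\dots,v-1$, in this order, and find $F(v)\geqs0$.
Otherwise $\sigma_{v+1}>M$, and we apply \eqref{R} at $q,q-2,\dots,v+1$, with the same conclusion. \fine

\section{Proofs for the upper bounds.}\label{upper}

\textbf{Proof of Prop.~\ref{pup}, item i).}
Let $\|h\|_2=\|g\|_2=1$, and put
$$ X_{ST}:=h_Sh_T\re\langle\gamma_Sg,\gamma_Tg\rangle=\tfrac12h_Sh_T\,\langle g,(\gamma_S\gamma_T+\gamma_T\gamma_S)g\rangle~. $$
This matrix is positive semidefinite, has trace $1$, and vanishes at odd distances. The sum of its entries is $\|hg\|_2^2$. \fine
The next lemma is our weighted Cauchy--Schwarz inequality. We call a function $f$ on $\{0,\dots,q\}$ a \textsl{weight} if
$$ f\geqs0~,\qquad f(q)>0~,\qquad \hat f_t=0\ \mbox{ for }t=2,4,\dots,q~. $$

\begin{prop}\label{lemCS}\textbf{Lemma.}
If $n>2q$ and $f$ is a weight, then $\vartheta_{nq}\leqs\binom nq\hat f_0/f(q)$.
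\end{prop}
\textbf{Proof.} The matrix $W:=\sum_t\hat f_tA_t$ has eigenvalues $f(v)\geqs0$, and equals $f(q)$ on constant vectors.
Therefore
$$ \Big(\sum_Sx_S\Big)^2\leqs\binom nq\frac{\langle x,Wx\rangle}{f(q)} $$
for every real vector $x$. Any $X$ as in \eqref{deftheta} is a sum of matrices $xx^{\mathsf T}$, so
$\sum X_{ST}\leqs\binom nq\tr(WX)/f(q)$. Off the diagonal, $W$ vanishes at even distances and $X$ at odd distances.
Hence $\tr(WX)=\hat f_0$. \fine

\para{An optimal weight.}
To prove item ii) we look for a weight vanishing at $v=0,2,\dots,q-2$. By \eqref{orth}, this amounts to solving a linear
system in positive numbers.

\begin{prop}\label{lemB}\textbf{Lemma.}
Let $D\geqs(q+1)^3/6$. There are positive numbers $c_1,c_3,\dots,c_{q-1}$ and $c_q$ such that
\begin{equation}\label{system}
\sum_{v\ \rm odd}c_vE_t(v)+c_qE_t(q)=0\qquad(t=2,4,\dots,q)~.
\end{equation}
\end{prop}
\textbf{Proof.} In this proof $t\geqs2$ is even and $v$ is odd. The hypothesis is used only through the inequality
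\begin{equation}\label{small}
x^2(q+1-x)\leqs\frac{4}{27}(q+1)^3\leqs\frac89D\qquad(0\leqs x\leqs q+1)~.
\end{equation}

\step{Step 1. Signs and sizes of the coefficients.}
Let $e_l$ be the modulus of the $l$-th term in \eqref{eber}. The last nonzero term has $l=\min(t,v)$, and its modulus is
$$ L_t(v):=\binom vt\binom{D+v}{t}\ \mbox{ if }v>t~,\qquad L_t(v):=\binom{q-v}{t-v}\binom{D+v}{v}\ \mbox{ if }v<t~. $$
Since $t\neq v$, for $l\geqs1$ and $e_l\neq0$ we have
$$ \frac{e_{l-1}}{e_l}=\frac{l^2\,(q-v-t+l)}{(t-l+1)(v-l+1)(D+v-l+1)}\leqs\frac{l^2(q-l)}{2D}\leqs\frac49~. $$
The sum is alternating, so
\begin{equation}\label{sign}
E_t(v)=\operatorname{sgn}(v-t)\,\theta_t(v)L_t(v)~,\qquad \tfrac59\leqs\theta_t(v)\leqs1~.
\end{equation}

\step{Step 2. New unknowns.}
For $r=(r_2,r_4,\dots,r_{q-2})\in[1/6,6]^{k-1}$ we put $c_1:=1$ and
\begin{equation}\label{defc}
\frac{c_{t+1}}{c_{t-1}}:=r_t\,\frac{L_t(t-1)}{L_t(t+1)}=r_t\,\frac{t(q-t+1)(D+1)}{(t+1)(D+t)(D+t+1)}\quad(t\leqs q-2)~.
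\end{equation}
We then define $c_q$ by the equation $t=q$ of \eqref{system}, namely
\begin{equation}\label{cq}
c_q\binom Mq=\sum_{v\ \rm odd}c_vL_q(v)~.
\end{equation}
All these numbers are positive and depend continuously on $r$. For $t\leqs q-2$, let
$$ U_t:=\frac{\sum_{v<t}c_v|E_t(v)|}{c_{t-1}L_t(t-1)}~,\qquad
V_t:=\frac{\sum_{v>t}c_v|E_t(v)|+c_qE_t(q)}{c_{t+1}L_t(t+1)}~. $$
By \eqref{sign} and \eqref{defc}, the remaining equations \eqref{system} are equivalent to $r_t=U_t/V_t$.

\step{Step 3. Estimates for $U_t$ and $V_t$.}
For $3\leqs v<t\leqs q$, Eq.s \eqref{defc} and \eqref{small} give
$$ \frac{c_{v-2}L_t(v-2)}{c_vL_t(v)}=\frac{v^2(q-v+1)}{r_{v-1}(D+1)(t-v+1)(t-v+2)}\leqs\frac{16/3}{(t-v+1)(t-v+2)}~. $$
For $t<v\leqs q-3$ they give
\begin{align*}
\frac{c_{v+2}L_t(v+2)}{c_vL_t(v)}&=\frac{r_{v+1}(v+1)^2(q-v)(D+1)}{(v-t+1)(v-t+2)(D+v-t+1)(D+v-t+2)}\\
&\leqs\frac{16/3}{(v-t+1)(v-t+2)}~.
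\end{align*}
So, on either side of $t$, the term $c_vL_t(v)$ with $|v-t|=2j+1$ is at most $(16/3)^j/(2j+1)!$ times the term with
$|v-t|=1$. These factors do not exceed $1$, and their sum over $j\geqs0$ is $2.158\ldots<13/6$. It follows that
$5/9\leqs U_t\leqs13/6$.

The same estimate for $t=q$, inserted in \eqref{cq}, yields $c_q\leqs\frac{13}{6}\frac qM\,c_{q-1}$. For $t\leqs q-2$ we have
$$ E_t(q)=\frac{qM}{(q-t)(M-t)}\,L_t(q-1)~. $$
Using \eqref{small} with $x=q$, we obtain
$$ c_qE_t(q)\leqs\frac{13}{6}\,\frac{q^2}{2D}\,c_{q-1}L_t(q-1)\leqs\frac{13}{6}\cdot\frac49\,c_{t+1}L_t(t+1)~. $$
Therefore $5/9\leqs V_t\leqs\frac{13}{6}\cdot\frac{13}{9}$.

\step{Step 4. Conclusion.}
Step 3 gives $30/169\leqs U_t/V_t\leqs39/10$. So the continuous map $r\mapsto(U_t/V_t)_t$ sends the cube $[1/6,6]^{k-1}$ into
itself. By Brouwer's theorem it has a fixed point, which solves \eqref{system}. (For $q=2$, Eq.~\eqref{cq} is the whole system.) \fine
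\textbf{Proof of Prop.~\ref{pup}, item ii).}
Put $f(v):=c_v/\mu_v$ for odd $v$ and for $v=q$, and $f(v):=0$ otherwise. By \eqref{orth} and \eqref{system}, $f$ is a weight.
We compute $\sum_v\mu_vf(v)G(v)$ in two ways. By Lemma~\ref{lemFG}, the supports of $f$ and $G$ meet only at $v=q$, so the sum
is $f(q)G(q)$. The supports of $\hat f$ and $\hat G$ meet only at $t=0$, so by \eqref{orth} the sum is $\binom nq\hat f_0$.
Lemma~\ref{lemCS} now gives $\vartheta_{nq}\leqs G(q)=\binom{n/2}{k}$. \fine

\para{An explicit weight.}
We turn to item iii). For $q=2$ it follows from item ii), so we assume $q\geqs4$ and $n\geqs10q$. We put
\begin{equation}\label{param}
\delta:=\frac qD\leqs\frac18~,\qquad\kappa:=\frac{1+\delta}{1-2\delta}~,\qquad\eta:=\frac{8\delta}{M}~,
\end{equation}
and note that $D\geqs32$, $M\geqs36$ and $\eta q\leqs8\delta^2\leqs\delta$. Our weight will be
\begin{equation}\label{deff}
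f:=\kappa+F-\eta\,\TT F=\kappa+\sum_{t\ \rm odd}(1-\eta t)\,b_tE_t~.
\end{equation}
We know that $F\geqs0$ at odd points. The main difficulty is to bound $F$ from below at even points.

\begin{prop}\label{lemeven}\textbf{Lemma.}
One has $F(0)\geqs-\kappa$, and
\begin{equation}\label{evenbound}
F(v)\geqs-\kappa-\frac{\eta v}{2}\,F(v-1)\qquad(v=2,4,\dots,q)~.
\end{equation}
\end{prop}
\textbf{Proof.} \textsl{Step 1. Splitting $F$.}
Define $Y$ on the even points by $Y(q):=0$ and
\begin{equation}\label{defY}
d_vY(v+1)=a_vY(v-1)+w_vM\qquad(v\ \mbox{odd})~.
\end{equation}
For $v\geqs1$, Eq.~\eqref{adw} gives $d_v/a_v\leqs2\delta$ and $w_vM/a_v\leqs1+2/D\leqs1+\delta$. By downward induction,
$-\kappa\leqs Y\leqs0$. On the even points we put $Z:=F-Y$. By \eqref{R},
\begin{equation}\label{recZ}
d_vZ(v+1)=a_vZ(v-1)+w_v\sigma_v\qquad(v\ \mbox{odd})~.
\end{equation}

\step{Step 2. $Z(0)\geqs-6\delta/M$.}
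By \eqref{special} and \eqref{defb},
$$ -F(0)=\sum_{j=0}^{k-1}u_j~,\qquad u_j:=\prod_{i=1}^j\frac{2i\,(q-2i+1)}{(2i+1)(M-2i)}\leqs\delta^j~. $$
In particular $F(0)\geqs-1/(1-\delta)\geqs-\kappa$. Solving \eqref{defY}, we find a sum with almost the same terms:
$$ -Y(0)=\sum_{j=0}^{k-1}\frac{w_{2j+1}M}{a_{2j+1}}\prod_{i=1}^j\frac{d_{2i-1}}{a_{2i-1}}=\sum_{j=0}^{k-1}u_j\,\xi_j~, $$
$$ \xi_j:=\frac{M(D+4j+3)}{(M+2j+2)(D+2j+1)}\ \prod_{i=1}^j\frac{(D+2i)(M-2i)}{(D+2i-1)(M+2i)}~. $$
The factor before the product is at least $1$, because $D+2j+1\leqs M$. Hence
$$ \xi_j\geqs\prod_{i=1}^j\Big(1-\frac{4i}{M}\Big)\geqs1-\frac{2j(j+1)}{M}~, $$
and
$$ Z(0)=\sum_ju_j(\xi_j-1)\geqs-\frac2M\sum_{j\geqs0}j(j+1)\delta^j=-\frac{4\delta}{M(1-\delta)^3}\geqs-\frac{6\delta}{M}~. $$

\step{Step 3. An auxiliary sequence.}
Let
$$ \epsilon_2:=\frac{5\delta}{M}~,\qquad\epsilon_{v+2}:=\epsilon_v\,\frac{a_{v+1}d_v}{a_vd_{v+1}}\qquad(v=2,4,\dots,q-2)~. $$
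Explicitly,
$$ \frac{\epsilon_{v+2}}{\epsilon_v}=\frac{(v+1)^2}{v(v+2)}\cdot\frac{q-v}{q-v-1}\cdot\frac{(D+v+1)^2(M+v+2)}{(D+v)(D+v+2)(M+v+1)}~. $$
We multiply the first $j-1$ of these ratios. The first factors contribute at most $e^{1/4}$, since
$\sum_{v=2,4,\dots}1/(v(v+2))=1/4$. The second factors have the form $2i/(2i-1)\leqs(i+1)/i$ with distinct $i\geqs1$, so they
contribute at most $j$. The third factors are each at most $(1+1/D)^2$, so they contribute at most $e^\delta$. Thus
\begin{equation}\label{epsb}
\epsilon_v\leqs e^{3/8}\,\epsilon_2\,\frac v2\leqs\frac{\eta v}{2}<1~.
\end{equation}

\step{Step 4. Propagation.}
We claim that $N_v:=Z(v)+\epsilon_vF(v-1)\geqs0$ for $v=2,4,\dots,q$. For $0\leqs v\leqs q-2$ we have
$\sigma_{v+1}/\sigma_v=(D+v+1)/(v+1)\geqs8$ and $d_{v+1}/d_v\leqs4$. Therefore
\begin{equation}\label{source}
\frac{w_{v+1}\sigma_{v+1}}{d_{v+1}}\geqs\frac{w_v\sigma_v}{d_v}~.
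\end{equation}
Eq.s \eqref{recZ} and \eqref{R} give
$$ N_2=\frac{a_1}{d_1}Z(0)+\epsilon_2\frac Mq+\Big(\frac{w_1\sigma_1}{d_1}-\epsilon_2\frac{w_0\sigma_0}{d_0}\Big)~. $$
Here $a_1/d_1\leqs(M+2)/(2q-2)\leqs5M/(6q)$, so $N_2\geqs0$ by Step 2 and \eqref{source}. For even $v$ with $2\leqs v\leqs q-2$,
the same equations and the definition of $\epsilon_{v+2}$ give
$$ N_{v+2}=\frac{a_{v+1}}{d_{v+1}}N_v+\frac{w_{v+1}\sigma_{v+1}}{d_{v+1}}+\epsilon_{v+2}\frac{w_v}{d_v}(M-\sigma_v)\geqs\frac{a_{v+1}}{d_{v+1}}N_v~. $$
This proves the claim. Together with $Y\geqs-\kappa$ and \eqref{epsb}, it yields \eqref{evenbound}. \fine

\begin{prop}\label{lemw}\textbf{Lemma.}
The function $f$ of Eq.~\eqref{deff} is a weight, with $\hat f_0=\kappa$ and $f(q)\geqs(1-\delta)F(q)$.
\end{prop}
\textbf{Proof.} The statements on $\hat f$ and $f(q)$ follow from \eqref{deff} and $\eta q\leqs\delta$. It remains to show that
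$f\geqs0$. We have
\begin{equation}\label{fv}
f(v)=\kappa+\big(1-\eta(B_v+C_v)\big)F(v)+\eta\big(B_vF(v-1)+C_vF(v+1)\big)~.
\end{equation}
From \eqref{adw}, $v/2\leqs B_v\leqs2q$ and $0\leqs C_v\leqs q$. So the coefficient of $F(v)$ lies in $[5/8,1]$.

\step{Step 1. Even $v$.}
The last two terms of \eqref{fv} are nonnegative. For $v=0$ we use $F(0)\geqs-\kappa$. For $v\geqs2$ we use \eqref{evenbound}, and find
$$ f(v)\geqs\eta\,(B_v-v/2)\,F(v-1)\geqs0~. $$

\step{Step 2. Odd $v$.}
We eliminate $F(v-1)$ by means of \eqref{R}:
\begin{equation}\label{elim}
B_vF(v-1)+C_vF(v+1)=\frac{2d_v}{w_v^2-1}\,F(v+1)-\frac{M+\sigma_v}{w_v-1}~.
\end{equation}
Here $2d_v/(w_v^2-1)\leqs2q\delta$, and $F(v+1)\geqs-\kappa-F(v)$ by \eqref{evenbound}. Next we apply \eqref{R} at the even point $v+1$.
Since $d_{v+1}F(v+2)\geqs0$, it gives $\sigma_{v+1}\leqs M+a_{v+1}F(v)/w_{v+1}$. Consequently
$$ \sigma_v=\frac{v+1}{D+v+1}\,\sigma_{v+1}\leqs M+\frac{(v+1)^2(M+v+2)}{D+2v+3}\,F(v)\leqs M+2q^2F(v)~. $$
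So \eqref{elim} is at least $-2q\delta\kappa-2M/D-4q\delta F(v)$. By \eqref{param}, $2\eta q\delta\leqs1/32$ and $2\eta M/D\leqs1/16$. Hence
$$ f(v)\geqs\frac{31}{32}\,\kappa-\frac1{16}+\Big(\frac58-\frac1{16}\Big)F(v)>0~. $$
\fine

\begin{prop}\label{lemFq}\textbf{Lemma.} One has
$$ F(q)\geqs\frac{M}{n-1}\Big(1+\frac{q^2}{n}\Big)^{-1/2}\binom nq\Big/\binom{n/2}{k}~. $$
\end{prop}
\textbf{Proof.} \textsl{Step 1. A comparison sequence.}
Let
$$ \lambda_j:=\frac{(-k)_j(-M/2)_j}{(1/2)_j\,j!}=\prod_{i=1}^j\frac{(q-2i+2)(M-2i+2)}{2i\,(2i-1)}\qquad(0\leqs j\leqs k)~. $$
We apply \eqref{chu} with $c=1/2$, and then with $c=3/2$ and $k,M/2$ lowered by one. This gives
\begin{gather*}
\Lambda:=\sum_j\lambda_j=\frac{(M+1)(M+3)\cdots(n-1)}{1\cdot3\cdots(q-1)}=\binom nq\Big/\binom{n/2}{k}~,\\
\frac1\Lambda\sum_jj\lambda_j=\frac{kM}{n-1}~.
\end{gather*}

\step{Step 2. Termwise comparison.}
We have $F(q)=\sum_{j=1}^kp_j$, where $p_j:=b_{2j-1}E_{2j-1}(q)$ and $p_1=M$. By \eqref{ratio},
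$$ \frac{\lambda_j}{p_j}\leqs k\prod_{i=1}^{j-1}\frac{(q-2i)(2i+1)}{(q-2i+1)(2i+2)}=\prod_{r=1}^{k-j}\frac{2r+1}{2r}\ \prod_{i=j}^{k-1}\frac{2i+2}{2i+1}~; $$
the equality holds because the middle expression is $1$ for $j=k$. Now
$$ \Big(\frac{2r+1}{2r}\Big)^2\leqs\frac{2r+1}{2r-1}~,\qquad\frac{2i+2}{2i+1}\leqs\frac{i+1}{i}~. $$
Therefore $p_j\geqs\lambda_j\chi(j)$, where $\chi(x):=(x/k)(q+1-2x)^{-1/2}$.

\step{Step 3. Conclusion.}
The function $\chi$ vanishes at $0$. It is convex on $[0,k]$, being a product of nonnegative, increasing, convex functions.
Jensen's inequality gives
$$ F(q)\geqs\Lambda\,\chi\Big(\frac{kM}{n-1}\Big)=\Lambda\,\frac{M}{n-1}\Big(1+\frac{q(q-1)}{n-1}\Big)^{-1/2}~, $$
and $(q-1)/(n-1)\leqs q/n$. \fine
\textbf{Proof of Prop.~\ref{pup}, item iii).}
We combine Lemmas \ref{lemCS}, \ref{lemw} and \ref{lemFq} with $(n-1)/M\leqs1+\delta$, and obtain
$$ \vartheta_{nq}\leqs\frac{(1+\delta)^2}{(1-\delta)(1-2\delta)}\sqrt{1+\frac{q^2}{n}}\;\binom{n/2}{k}~. $$
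In terms of $z:=q/n\leqs1/10$, the first factor equals $(1-z)^2/((1-3z)(1-4z))$. This is at most $1+10z$, because
$$ (1+10z)(1-3z)(1-4z)-(1-z)^2=z\,(5-59z+120z^2)\geqs0 $$
on $[0,1/10]$. \fine
\textbf{Proof of Prop.~\ref{pall}.}
i) The operators $\gamma_a\otimes\gamma_a$ are commuting self-adjoint involutions. So, for $\tan^2\phi=y$ and $0<\phi<\pi/2$, the operator
$$ \mathcal U:=\prod_{a=1}^n\big(\cos\phi+i\sin\phi\ \gamma_a\otimes\gamma_a\big) $$
is unitary. In its expansion, the coefficient of $\gamma_S\otimes\gamma_S$ for $|S|=r$ is
$$ i^r(-1)^{r(r-1)/2}\,y^{r/2}(1+y)^{-n/2}~. $$
This is positive for even $r$, and purely imaginary for odd $r$. For a unit vector $\psi$, the inequality
$\re\langle\psi\otimes\psi,\mathcal U(\psi\otimes\psi)\rangle\leqs1$ thus reads
$$ \sum_{|S|\ \rm even}y^{|S|/2}\langle\psi,\gamma_S\psi\rangle^2\leqs(1+y)^{n/2}~. $$
Applying the Cauchy--Schwarz inequality with the weights $y^{|S|/2}$ to $\langle\psi,h\psi\rangle$, we get \eqref{weighted}.
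For $n=2m$ and $h=\prod_{j=1}^m(1+iy\,\gamma_{2j-1}\gamma_{2j})$, both sides of \eqref{weighted} equal $(1+y)^{2m}$.

\noindent ii) Let $n=2m$. The case $k=m$ is trivial, since there is only one monomial. For $k<m$ we take $y=k/(m-k)$ in
\eqref{weighted}, and find
$$ K_{nq}^2\leqs\frac{m^m}{k^k(m-k)^{m-k}}\leqs\sqrt{\frac{8k(m-k)}{m}}\,\binom mk\leqs2\sqrt q\,\binom mk~. $$
The second inequality is the standard lower bound for binomial coefficients \cite[Ch.~10, Lemma 7]{MS}. \fine

\section{Proofs for the lower bounds.}\label{lower}

\textbf{Proof of Prop.~\ref{plow}, item i).}
Since $q$ is even, the sets in $\mathcal E$ are at even distances from each other. So the monomials $\gamma_S$, $S\in\mathcal E$,
commute and have a common unit eigenvector $\psi$. Each of them contributes $1$ to the sum in \eqref{dual}. For the last
statement, take for $\mathcal E$ all unions of $k$ among the pairs $\{2j-1,2j\}$, $j\leqs n/2$. \fine
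\textbf{Proof of Prop.~\ref{plow}, item ii).}
Let $X:=\binom nq^{-1}\sum_{t\ \rm even}b_tA_t$. This matrix has trace $1$ and vanishes at odd distances. Its eigenvalues
$G(v)/\binom nq$ are nonnegative by Lemma~\ref{lemFG}. The sum of its entries is $G(q)=\binom{n/2}{k}$. \fine

\end{document}
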